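\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\bbG}{\mathbb G}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\bbK}{\mathbb K}
\newcommand{\bfH}{\mathbf H}\newcommand{\bfS}{\mathbf S}\newcommand{\bfQ}{\mathbf Q}
\newcommand{\calB}{\mathcal B}\newcommand{\calH}{\mathcal H}\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}\newcommand{\calY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
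\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\im}{im}

\title[The formal affine Hecke algebra in positive characteristic]
{Irreducible representations of the formal affine Hecke algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a formal group law of height $n$ in characteristic $p$. We show that the fixed loci of $n+1$ commuting elements on Springer fibers give virtual characters of the formal affine Hecke algebra of $F$. We prove that they span all characters in height one for every simply connected group, and in every finite height for the symplectic group. When the parameter has infinite order, this gives a Deligne--Langlands classification in all characteristics, bad primes included. At a bad prime there can be more irreducible representations than over $\C$, and their number depends on the height. For $\Sp_{2m}$ in characteristic $2$ they are counted by multisegments together with chains of $2^{n+1}$ strict partitions.
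\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Kazhdan and Lusztig \cite{KL} classified the irreducible complex representations of an affine Hecke algebra whose parameter $q$ is not a root of unity; see also \cite{CG}. The labels are a semisimple element $s$, a nilpotent element $x$ that $s$ scales by $q$, and a representation of a component group occurring in the cohomology of the $s$-fixed part of the Springer fiber $\calB_x$.

Hoffnung, Malag\'on-L\'opez, Savage and Zainoulline \cite{HMSZ} attached a Hecke algebra to every formal group law $F$. Zhao and Zhong \cite{ZZ} realized a version of it, denoted by $\bfH_F$, in the oriented cohomology of the Steinberg variety. In characteristic zero $\bfH_F$ does not depend on $F$. In positive characteristic, \cite{ZZ} treats the central character at the origin, where the irreducible representations are those of the Weyl group. It is natural to ask what replaces the Kazhdan--Lusztig classification at the other central characters, and whether the answer depends on $F$. We show that it depends on the height $n$ of $F$. Single elements acting on the Springer fiber have to be replaced by commuting $(n+1)$-tuples.

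Let $G$ be a semisimple simply connected complex group, with maximal torus $T$, weight lattice $\La$, roots $\Sigma$, Weyl group $W$ and flag variety $\calB$. Let $k$ be an algebraically closed field of characteristic $p>0$. We treat two cases together.
\begin{itemize}
\item[(M)] $\bfH$ is the usual affine Hecke algebra, $\bbG(k)=k^\times$, and $n=1$.
\item[(F)] $F$ is a formal group law of finite height $n$ over a subfield $k_0\subset k$, and $\bfH=\bfH_F$. The field $k$ is complete for a non-trivial absolute value that is trivial on $k_0$. The group $\bbG(k)$ is the open unit disc with the law $F$, and modules are continuous.
\end{itemize}
Modules are finite dimensional, and $\bbG(k)$ is written multiplicatively. Fix a parameter $q\in\bbG(k)$ with $q\ne1$, and a central character, that is, an orbit $\Omega=Ws$ in $\Hom(\La,\bbG(k))$. The \emph{character} of a module $M$ is the function $\ch M:\Omega\to\Z$ giving the dimensions of its generalized weight spaces.

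The geometry is over $\C$. The pair $(s,q)$ is a homomorphism $\sigma:\La\oplus\Z\to\bbG(k)$. Let $D\subset T\times\C^\times$ be the subgroup cut out by $\ker\sigma$, and let $K$ be the centralizer in $G$ of its projection to $T$. Put $V=\bigoplus_{s(\al)=q}\fg_\al$. The fixed locus $\calB^D$ is the disjoint union of the $K$-orbits $\calB_t$, $t\in\Omega$, where $\calB_{w^{-1}s}$ is the orbit of $w(\fb)$ and $\fb$ is the standard Borel subalgebra. For a nilpotent $x\in V$ put $\calB_{x,t}=\calB_x\cap\calB_t$. Define $\calY_n(x)$ to be the $\Q$-span of the Euler characteristics
\[
t\longmapsto\chi\bigl(\calB_{x,t}^{\,A}\bigr),
\]
where $A\subset Z_K(x)$ runs over the finite abelian subgroups generated by $n$ elements of $p$-power order and one further element. Let $\calY_n=\sum_x\calY_n(x)$. Over $\C$ the characters span $\calY_0$, which is defined by cyclic subgroups.

\begin{thm}[Theorems~\ref{thm:indep}, \ref{thm:lower}, \ref{thm:one} and~\ref{thm:standard}]\label{thm:A}
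Let $\calX$ be the $\Q$-span of the characters of the irreducible $\bfH$-modules with parameter $q$ and central character $\Omega$.
\begin{enumerate}
\item For every $G$, $p$ and $n$, we have $\calX\supseteq\calY_n$.
\item If $n=1$, then $\calX=\calY_1$. The irreducible characters form a basis of this space if the order of $q$ exceeds all coefficients of the highest roots, for instance if it exceeds $6$.
\item Suppose that $n=1$ and $q$ has infinite order. Each irreducible module is the unique irreducible quotient of a standard module attached to a $K$-orbit in $V$. The characters of the standard modules attached to the orbit of $x$ form a basis of $\calY_1(x)$. In particular, exactly $\dim\calY_1(x)$ irreducible modules are attached to $x$.
\end{enumerate}
\end{thm}

For the symplectic group we treat all heights, and the answer is explicit. A \emph{segment} is a non-empty set $\Delta=\{a,aq,\dots,aq^j\}\subset\bbG(k)$; write $\bar\Delta$ for the set of its inverses. Put $\Delta_j=\{q^{-j+1/2},\dots,q^{j-1/2}\}$ for $j\ge1$. An element of $V$ is an orthogonal sum of hyperbolic blocks, labelled by unordered pairs $\{\Delta,\bar\Delta\}$, and of single Jordan blocks, labelled by the $\Delta_j$. Two copies of $\Delta_j$ form a hyperbolic block. Put $l=2^n$ if $p=2$, and $l=1$ otherwise.

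\begin{thm}[Theorems~\ref{thm:Sp} and~\ref{thm:standard}]\label{thm:B}
Let $G=\Sp_{2m}$ and let $q$ have infinite order. Assume that $\bbG(k)$ has no $2$-torsion, which is automatic in case {\rm(F)} and when $p=2$. Then for every $n$ the irreducible characters form a basis of $\calY_n$, and Theorem~\ref{thm:A}(3) holds with $\calY_n(x)$ in place of $\calY_1(x)$. The number of irreducible modules attached to $x$ is the number of pairs consisting of
\begin{itemize}
\item a multiset of hyperbolic blocks, and
\item a chain $\mu^1\subseteq\dots\subseteq\mu^{2l}$ of strict partitions, possibly empty,
\end{itemize}
such that $x$ is the sum of these hyperbolic blocks and of one block $\Delta_j$ for each part $j$ of each $\mu^i$.
\end{thm}

For example, take $p=2$ and $s=(q^{1/2},\dots,q^{1/2})$. The affine Hecke algebra of $\Sp_6$ has $5$ irreducible modules with this central character over $\C$, and $6$ in characteristic $2$. For $\Sp_{18}$ there are $14$ over $\C$, $21$ in height one, $29$ in height two, and $30$ in each larger finite height.

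We leave three questions open. For $n\geq2$ and other groups we prove only the inclusion in Theorem~\ref{thm:A}(1). For $q$ of small order we determine the span of the characters, but do not prove that they are independent. Finally, we do not compute the individual irreducible characters.

In type $A$ the number of irreducible modules does not depend on the characteristic \cite{AM}, \cite{KhL}. The same is true for finite Hecke algebras in good characteristic, while bad primes can lower that number \cite{GR}, \cite{Ge}. When $q$ is not a root of the Poincar\'e polynomial, Xi \cite{Xi} matched the irreducible modules of an affine Hecke algebra with those of Lusztig's asymptotic algebra. To our knowledge they had not been counted at bad primes, and the dependence on the height had not been observed.

Several ideas below come from elsewhere. Commuting tuples enter through the torsion points of a lifted formal group, as in the character theory of Hopkins, Kuhn and Ravenel \cite{HKR}. The upper bound in height one combines a theorem of He and Nie \cite{HN} with an argument modelled on \cite{GR}. Linear independence of characters goes back to Evens and Mirkovi\'c \cite{EM} for complex graded Hecke algebras; see also \cite{Ma}. The treatment of $\Sp_{2m}$ is close in spirit to the work of Enomoto--Kashiwara \cite{EK} and Varagnolo--Vasserot \cite{VV}. The threshold $2^{n+1}$ also occurs in the Morava $K$-theory of orthogonal groups \cite{GLPS}.

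\section{The local Hecke algebra}
In this section we describe the completion of $\bfH$ at a central character. The description makes sense over any base, which will allow us to lift it to characteristic zero.

\subsection{Formal group algebra}
Let $R$ be a field or a complete discrete valuation ring, and let $F$ be a formal group law over $R$. We assume that the residue field has characteristic zero, or that $F$ has finite height over it. The formal group algebra $S=R[\![\La]\!]_F$ is a power series ring, with elements $x_\la$ satisfying $x_{\la+\mu}=x_\la+_Fx_\mu$. We write $f\sim g$ if $f/g$ is a unit. The simple roots are denoted by $\al_i$, and $x_i=x_{\al_i}$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item We have $x_\la-x_\mu\sim x_{\la-\mu}$. In particular $s_\al(f)\equiv f \bmod x_\al$ for $f\in S$.
\item If $\la$ and $\mu$ are linearly independent, then $x_\la$ and $x_\mu$ are coprime.
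\item Let $\fp$ be a prime of height one. If $w\neq1$ satisfies $w(f)\equiv f\bmod\fp$ for all $f$, then $w=s_\al$ and $x_\al\in\fp$ for some root $\al$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Lemma 3.2]{ZZ}. By the assumption on $F$, the ring $R[\![x]\!]/([j]_F(x))$ is finite over $R$ for $j\ne0$. Hence $S/(x_\la,x_\mu)$ has dimension $\dim S-2$, which gives (2). In (3), $\fp$ contains every $x_{\la-w\la}$, so $w$ is a reflection $s_\al$ by (2). As $G$ is simply connected, we may take $\la$ with $\langle\la,\al^\vee\rangle=1$.
\end{proof}

\subsection{The structure theorem}
A \emph{datum} consists of an abelian group $\Gamma$, an element $q\neq1$ of $\Gamma$, and an orbit $\Omega=Ws\subset\Hom(\La,\Gamma)$. The objects $\sigma$, $D$, $K$, $V$ and $\calB_{x,t}$ of the introduction are defined for any datum. In general $K$ may be disconnected.

Let $\bfS=\bigoplus_{t\in\Omega}Se_t$, with orthogonal idempotents $e_t$ and the action $w(fe_t)=w(f)e_{wt}$. Let $\bfQ$ be its total ring of fractions. We write $\de_w$ for the image of $w$ in $\bfQ\rtimes W$, and put $X_\al=x_\al^{-1}(1-\de_{s_\al})$. Define $\tau_i\in\bfQ\rtimes W$ by
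\begin{equation}\label{eq:tau}
e_t\tau_i=\begin{cases}
e_tX_{\al_i}&\text{if }t(\al_i)=1,\\
e_tx_i\de_{s_i}&\text{if }t(\al_i)=q,\\
e_t\de_{s_i}&\text{otherwise.}
\end{cases}
\end{equation}
Note that $s_\al t=t$ if and only if $t(\al)=1$. Hence $\tau_ie_t=e_{s_it}\tau_i$. The \emph{local Hecke algebra} $\calH=\calH_R(\Omega)$ is the subring generated by $\bfS$ and the $\tau_i$. Choose a reduced decomposition of each $w\in W$, and let $\tau_w$ be the corresponding product. Put $\Sigma(w)=\Sigma^+\cap w\Sigma^-$. Then $\tau_w$ involves only the $\de_v$ with $v\le w$, and its coefficient at $e_t\de_w$ is, up to sign,
\[
c_{t,w}=\prod_{\al\in\Sigma(w),\ t(\al)=q}x_\al\ \Big/\prod_{\al\in\Sigma(w),\ t(\al)=1}x_\al .
\]
The next result is a local form of the residue descriptions in \cite{GKV} and \cite[\S4]{ZZ}. We include the proof because we invert no primes.

\begin{theorem}\label{thm:struct}
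An element $h=\sum a_{t,w}e_t\de_w$ lies in $\calH$ if and only if
\begin{itemize}
\item[{\rm(R1)}] $h\cdot\bfS\subseteq\bfS$, and
\item[{\rm(R2)}] $a_{t,w}\in x_\al S_\fp$ whenever $\al\in\Sigma(w)$, $t(\al)=q$, and $\fp\ni x_\al$ has height one.
\end{itemize}
The $\tau_w$ form a basis of $\calH$ as a left $\bfS$-module, and as a right $\bfS$-module.
\end{theorem}
\begin{proof}
We first bound the poles of an element satisfying (R1). Fix $t$, $w$ and a prime $\fp$ of height one. Multiplying by idempotents, we keep only the terms $e_t\de_v$ with $v^{-1}t=w^{-1}t$. Suppose that some $f\in S$ has $w(f)\not\equiv v(f)\bmod\fp$. Replacing $h$ by $hf-v(f)h$ removes the term $\de_v$ and multiplies the term $\de_w$ by a unit of $S_\fp$. By Lemma~\ref{lem:S}, we can remove in this way all terms but $\de_w$, unless $x_\al\in\fp$ for a positive root $\al$ with $t(\al)=1$. Outside this case we get $a_{t,w}\in S_\fp$. In this case the terms $\de_w$ and $\de_{s_\al w}$ remain, multiplied by units that are congruent modulo $x_\al$. Applying the result to $1$ and to $x_{w^{-1}\la}$, with $\langle\la,\al^\vee\rangle=1$, gives
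\begin{equation}\label{eq:res}
x_\al a_{t,w}\in S_\fp,\qquad a_{t,w}+a_{t,s_\al w}\in S_\fp .
\end{equation}

Next, conditions (R1) and (R2) together are stable under left multiplication by $\tau_i$. This is clear for (R1). For (R2) and $\al\ne\al_i$, use that $s_i\al\in\Sigma(s_iw)$ and that $x_i$ is a unit in $S_\fp$. For $\al=\al_i$, the new coefficient is $x_is_i(a_{s_it,s_iw})$, and the second factor lies in $S_\fp$ by the first paragraph. So all elements of $\calH$ satisfy both conditions.

Conversely, let $h$ satisfy both conditions, and let $w$ be maximal among the elements occurring in $h$. If $\al>0$ is not in $\Sigma(w)$, then $s_\al w>w$, so \eqref{eq:res} excludes a pole of $a_{t,w}$ along $x_\al$. Since $S$ is factorial, $a_{t,w}\in Sc_{t,w}$. We subtract an element of $\bfS\tau_w$, or equally well of $\tau_w\bfS$, and conclude by induction.
\end{proof}

In particular, $\calH$ is finite over the complete local central subring $\bfS^W$, and $\calH_R$ reduces to the local Hecke algebra over the residue field of $R$. The character of a module is $\ch M(t)=\dim e_tM$.

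\subsection{Completions}\label{subsec:compl}
The algebra $\bfH$ has a basis $\{T_w\}_{w\in W}$ over its commutative part, formed from the Demazure--Lusztig elements
\[
T_i=\frac{x_\gamma}{x_i}+\frac{x_i-x_\gamma}{x_i}\,\de_{s_i};
\]
see \cite[Corollary 4.4]{ZZ}. Here $x_\gamma$ is the coordinate of the parameter $q$. In case (M) one has $x_\la=1-e^{-\la}$ and $x_\gamma=1-q^{-1}$, and $F$ is the multiplicative law.

Taylor expansion at the points of $\Omega$ maps $\bfH$ to $\bfQ\rtimes W$. In each of the three cases of \eqref{eq:tau}, $e_tT_i$ goes to $e_t(f+u\tau_i)$ with $f\in S$ and $u\in S^\times$. Thus $\bfH$ maps to $\calH_k(\Omega)$, the $T_w$ go to an $\bfS$-basis, and the $k$-span of the image is dense. Restriction therefore identifies the $\calH_k(\Omega)$-modules with the $\bfH$-modules that have parameter $q$ and weights in $\Omega$. It preserves characters. This is Lusztig's reduction \cite{Lus89}.

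\begin{remark}\label{rem:height}
Up to isomorphism, $\calH_k(\Omega)$ depends only on $\ker\sigma$ and on the isomorphism class of $F$ over $k$. The latter is determined by the height \cite{Laz}. In case (F) the group $\im\sigma$ is torsion-free, so it embeds in $k^\times$. Hence for $n=1$ we may always assume that we are in case (M).
\end{remark}

\section{Characters of the irreducible representations}
In this section $\calH=\calH_k(\Omega)$. We show that the number of irreducible modules can be read off from their characters.

\subsection{Parabolic induction}
For a set $J$ of simple roots, put $\calH_J=\bigoplus_{w\in W_J}\bfS\tau_w$. By Theorem~\ref{thm:struct} and its proof, this is the subalgebra $\calH\cap(\bfQ\rtimes W_J)$. It is a product of algebras indexed by the $W_J$-orbits in $\Omega$. Moreover $\calH=\bigoplus_{d\in W^J}\tau_d\calH_J$, where $W^J$ is the set of shortest representatives of $W/W_J$. So $\Ind N=\calH\otimes_{\calH_J}N$ has character $\ind(\ch N)$, where
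\begin{equation}\label{eq:ind}
(\ind f)(t)=\sum_{d\in W^J}f(d^{-1}t).
\end{equation}

\begin{lemma}\label{lem:head}
Let $N$ be an irreducible $\calH_J$-module, and let $e$ be a sum of idempotents $e_t$ such that $e\Ind N=N$. Then $\Ind N$ has a unique irreducible quotient $L$, and $eL=N$.
\end{lemma}
\begin{proof}
A proper submodule meets $N$ trivially, so it is killed by $e$. The sum of all proper submodules is then killed by $e$ as well.
\end{proof}

\subsection{Linear independence}
\begin{assumption}\label{ass}
One of the following holds.
\begin{enumerate}
\item[(a)] $n=1$, and the order of $q$ exceeds all coefficients of the highest roots.
\item[(b)] $G=\Sp_{2m}$, $q$ has infinite order, and $\bbG(k)$ has no $2$-torsion.
\end{enumerate}
\end{assumption}

Let $\Sigma_J$ be the root system spanned by $J$. An element of $W_J$ is \emph{elliptic} if it has no non-zero fixed vector in the span of $\Sigma_J$.

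\begin{lemma}\label{lem:ell}
Under Assumption~\ref{ass}, suppose that $t\in\Omega$ is fixed by an elliptic element of $W_J$. Then the factor of $\calH_J$ belonging to the orbit $W_Jt$ has exactly one irreducible module.
\end{lemma}
\begin{proof}
Put $\bfS'=\bigoplus_{t'\in W_Jt}Se_{t'}$. We claim that no root of $\Sigma_J$ takes the value $q$ at $t$, and that $\bfS'$ is free over its $W_J$-invariants. Granting this, condition (R2) is empty on this factor, and Theorem~\ref{thm:struct} identifies the factor with $\End_{\bfS'^{W_J}}(\bfS')$. This is a matrix algebra over a local ring.

In case (a) we may assume (M). The Levi subgroup of $J$ has simply connected derived group. By \cite{St68}, the stabilizer of $t$ in $W_J$ is generated by the $s_\al$ with $t(\al)=1$. It contains an elliptic element, so these roots form a subsystem of full rank in $\Sigma_J$. On each simple factor, $t$ is therefore conjugate to a vertex of the fundamental alcove, and its order on the root lattice is a coefficient of the highest root of that factor. These coefficients are bounded by those of $G$, so $q$ is not a value of $t$ on $\Sigma_J$. By \cite{St75}, $\Z[\La]$ is free over $\Z[\La]^{W_J}$. Reduction and completion give the second claim.

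In case (b), $W_J$ is a product of symmetric groups and at most one group of signed permutations. Ellipticity forces the coordinates of $t$ to be constant on each block of the first kind. On the last block they have square $1$, and so equal $1$. Thus $t(\Sigma_J)=\{1\}$ and $\bfS'=S$. The invariants form a power series ring, in the elementary symmetric functions of the $x_{\ep_i}$ on the former blocks and of the $x_{\ep_i}x_{-\ep_i}$ on the last. So $S$ is free over them.
\end{proof}

\begin{theorem}\label{thm:indep}
Under Assumption~\ref{ass}, the characters of the irreducible $\calH$-modules are linearly independent over $\Q$. The same holds for each $\calH_J$.
\end{theorem}
\begin{proof}
We treat $\calH$; the proof for $\calH_J$ is identical. Suppose that $\sum c_L\ch L=0$, where the integers $c_L$ have no common factor. The trace $\theta=\sum c_L\tr_L:\calH\to k$ is non-zero, since the traces of distinct irreducible modules are linearly independent over $k$. We show by induction on $\ell(w)$ that $\theta(\bfS\tau_w)=0$, which is a contradiction.

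If $w=s_iw'$ with $\ell(w')<\ell(w)$, then $\bfS\tau_w$ equals $\bfS\tau_i\tau_{w'}$ modulo shorter terms, and $\theta(f\tau_i\tau_{w'})=\theta(\tau_{w'}f\tau_i)$. The last element is a sum of shorter terms if $\ell(w's_i)<\ell(w)$. Otherwise it lies in $\bfS\tau_{w's_i}$ modulo shorter terms. The same applies with left and right exchanged.

By \cite[\S3.2]{GP}, conjugations by simple reflections that never increase the length lead from $w$ to an element of minimal length in its class. Such an element is elliptic in $W_J$, where $J$ is its support. So we may assume that $w$ is elliptic in $W_J$.

If $wt\ne t$, then $\theta(\bfS\tau_we_t)=0$ because $\tau_we_t=e_{wt}\tau_w$. If $wt=t$, restrict $\sum c_L[L]$ to the factor of $\calH_J$ belonging to $W_Jt$. By Lemma~\ref{lem:ell} we get a multiple of one irreducible module, and this multiple has character zero. Hence $\theta$ vanishes on that factor.
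\end{proof}

\section{Convolution construction in characteristic zero}
In this section $\bbK$ is an algebraically closed field of characteristic zero, and the datum is arbitrary. We may take $F$ additive. The arguments are standard, as in \cite[Chapter 8]{CG}, \cite[\S7]{ZZ} and \cite{Sa}. We go through them because $K$ may be disconnected and $q$ may have finite order.

Let $\widetilde V_t$ be the vector bundle over $\calB_t$ with fiber $V\cap[\fb',\fb']$ at $\fb'$, and let $\pi_t:\widetilde V_t\to V$ be the projection. Put $\widetilde V=\coprod_t\widetilde V_t$ and $Z=\widetilde V\times_V\widetilde V$. Homology is equivariant Borel--Moore homology with coefficients in $\bbK$.

\begin{prop}\label{prop:conv}
The convolution algebra $H^K_*(Z)$ is concentrated in even degrees, and its completion is $\calH_\bbK(\Omega)$.
\end{prop}
\begin{proof}
The stabilizer in $K$ of a point of $\calB_t$ is a Borel subgroup of $K^\circ$. So $H^*_K(\widetilde V)$ completes to $\bfS$. The strata of $Z$ with first Borel subalgebra in $\calB_t$ and relative position $w$ are vector bundles over single $K$-orbits. Hence $H^K_*(Z)$ is even, and is free over $H_K^*(\widetilde V)$ on the classes of their closures.

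Since $V^T=0$, the $T$-fixed points of $Z$ are isolated. Localization embeds the completed algebra in $\bfQ\rtimes W$, compatibly with the action on $\bfS$. The class indexed by $(t,w)$ involves only $v\le w$. Its coefficient at $e_t\de_w$ is the ratio of the Euler classes of $\widetilde V_t$ and of the stratum, namely $\pm c_{t,w}$. For $w=s_i$ the closure is a $\mathbb P^1$-bundle over $\widetilde V_t$, a divisor in it, or a copy of it, according to the three cases of \eqref{eq:tau}. Its class is $\pm e_t\tau_i$. So the completed algebra contains $\calH_\bbK(\Omega)$, and the two have bases with the same leading coefficients.
\end{proof}

\begin{prop}\label{prop:zero}
The characters of the $\calH_\bbK(\Omega)$-modules have the same $\Q$-span as the functions $t\mapsto\chi(\calB_{x,t}^g)$, where $x\in V$ is nilpotent and $g\in Z_K(x)$ has finite order.
\end{prop}
\begin{proof}
The algebra $H_*^K(Z)$ is the equivariant Ext algebra of $\bigoplus_t\pi_{t*}\bbK$. By the decomposition theorem, this complex is a sum of shifts of simple equivariant perverse sheaves $\mathcal P$. The irreducible modules are the non-zero multiplicity spaces $L_{\mathcal P}$ \cite[\S8.6]{CG}, and $\ch L_{\mathcal P}(t)$ is the number of shifts of $\mathcal P$ in $\pi_{t*}\bbK$. As the Ext algebra is even, all shifts of a given $\mathcal P$ have the same parity. The Lefschetz formula gives
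\[
\chi(\calB^g_{x,t})=\sum_{\mathcal P}\pm\ch L_{\mathcal P}(t)\,\tr(g,\mathcal P_x),
\]
with signs depending only on $\mathcal P$. The group $K$ has finitely many nilpotent orbits in $V$, and each component of $Z_K(x)$ contains an element of finite order. So the functions $(x,g)\mapsto\tr(g,\mathcal P_x)$ are linearly independent, by induction on supports. The two spans therefore agree over $\bbK$. They consist of integer-valued functions, so they agree over $\Q$.
\end{proof}

\section{Reduction modulo $p$}
In this section we prove the inclusion $\calX\supseteq\calY_n$, and equality in height one. Let $\calO$ be the ring of Witt vectors of $k$, and let $\bbK$ be an algebraic closure of its field of fractions. We lift $F$ to $\calO$, which is possible by \cite{Laz}. In case (M) we take the multiplicative law.

\subsection{Torsion points and commuting elements}
Let $\Gamma_F$ be the group of points of $F$ in the maximal ideal of the integers of $\bbK$. Its torsion subgroup is $(\Q_p/\Z_p)^n$. For $u\in\Hom(\La,\Gamma_F)$ consider the datum
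\[
\Omega_u=W(s,u)\subset\Hom(\La,\bbG(k)\times\Gamma_F),\qquad\text{with parameter }(q,1).
\]
Expand each $fe_t$ at the points $u'$ with $(t,u')\in\Omega_u$. As in \S\ref{subsec:compl}, inspection of \eqref{eq:tau} shows that this gives a homomorphism
\[
\calH_\calO(\Omega)\longrightarrow\calH_\bbK(\Omega_u),
\]
which takes the $\tau_w$ to a basis. Every finite dimensional irreducible module over $\calH_\calO(\Omega)\otimes\bbK$ arises by restriction along one of these maps.

Let $M$ be an $\calH_\bbK(\Omega_u)$-module. It is defined over a finite extension of $\calO[1/p]$, and the image of $\calH_\calO(\Omega)$ in $\End M$ is finite over $\calO$. So $M$ has a stable lattice. Its \emph{reduction} is an $\calH_k(\Omega)$-module, with character $t\mapsto\sum_{u'}\ch M(t,u')$.

\begin{theorem}\label{thm:lower}
The characters of the reductions span $\calY_n$. In particular $\calX\supseteq\calY_n$.
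\end{theorem}
\begin{proof}
Let $D_u\subset T$ be the subgroup cut out by $\ker u$. The datum $\Omega_u$ has group $D\cdot D_u$, and $\calB_t^{D_u}$ is the disjoint union of the orbits $\calB_{(t,u')}$. By Proposition~\ref{prop:zero}, the reductions from $\Omega_u$ span the same space as the functions
\[
t\mapsto\chi\bigl(\calB_{x,t}^{D_u,\,g}\bigr).
\]
Here $x\in V$ is nilpotent and fixed by $D_u$, and $g\in Z_K(x)$ has finite order and commutes with $D_u$. Write $D_u=D_u^\circ\times A_u$. The group $A_u$ is dual to the torsion of $\im u$, so it is a $p$-group with at most $n$ generators. Passing to the fixed points of a torus does not change Euler characteristics. Hence the function above is the one defined by $A=\langle A_u,g\rangle$, and it lies in $\calY_n$.

Conversely, let $A=\langle A_0,g\rangle\subset Z_K(x)$ be abelian, where $A_0$ is a $p$-group with at most $n$ generators. If $A_0$ has no fixed point in $\calB^D$, the function defined by $A$ is zero. Otherwise $A_0$ lies in a Borel subgroup of $K^\circ$, and we may conjugate it into $T$. Its character group embeds in $\Gamma_F$, so $A_0=D_u$ for some $u$.
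\end{proof}

\subsection{The case of height one}
We use the following theorem of He and Nie \cite{HN}. Let $H$ be the Hecke algebra of $\La\rtimes W$ over $\Z[v^{\pm1}]$. Then $H/[H,H]$ is a free $\Z[v^{\pm1}]$-module, with a basis indexed by the conjugacy classes of $\La\rtimes W$.

\begin{theorem}\label{thm:one}
If $n=1$, the reductions span the rational Grothendieck group of $\calH_k(\Omega)$-modules. In particular $\calX=\calY_1$.
\end{theorem}
\begin{proof}
We may assume (M). Put $\calH=\calH_\calO(\Omega)$ and $C=\calH/[\calH,\calH]$. Specialize $v$ to the Teichm\"uller lift of a square root of $q$, and expand at the Teichm\"uller lifts of the points of $\Omega$. These lifts satisfy the same relations as the points themselves. So \S\ref{subsec:compl} identifies $\calH$ with the completion of $H\otimes\calO$ at a maximal ideal of its center $\calO[\La]^W$. Completion is flat and commutes with forming the cocenter. By the theorem of He and Nie, $C$ has no $p$-torsion.

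For each irreducible $\calH_k(\Omega)$-module $L$, choose an idempotent $\varepsilon_L\in\calH$ such that $\calH\varepsilon_L$ is the projective cover of $L$. Suppose that the reductions do not span. Then there are integers $c_L$ without common factor such that
\[
\sum_Lc_L\dim\varepsilon_LM=0
\]
for every finite dimensional module $M$ over $\calH\otimes\bbK$. Let $z$ be the class of $\sum c_L\varepsilon_L$ in $C$. Its trace on $L$ is the image of $c_L$ in $k$, so $z\neq0$.

Complete $\calH[1/p]$ at a maximal ideal of $\bfS^W[1/p]$. The result is semiperfect, so a projective module over it is determined by the dimensions of its spaces of maps to irreducible modules. The virtual projective module $\sum c_L[\calH\varepsilon_L]$ therefore becomes zero. Hence $z$ vanishes in the corresponding completion of $C[1/p]$. This holds at every maximal ideal, and $C$ is finite over $\bfS^W$. So $z=0$ in $C[1/p]$, and then in $C$, a contradiction.
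\end{proof}

\section{The case of the symplectic group}
In this section we work under Assumption~\ref{ass}(b), with $n$ arbitrary. We describe $\calY_n$ by linear equations, and then show that all characters satisfy them. The height enters through the relation $x_{2\la}\sim x_\la^{\,l}$.

\subsection{Words and unitriangular matrices}
The simple roots are $\al_i=\ep_i-\ep_{i+1}$ and $\al_m=2\ep_m$. We record a weight $t$ as the word $t(\ep_1)\cdots t(\ep_m)$. Write $\bar a=a^{-1}$, and abbreviate the letters $q^{\pm1/2}$ to $\pm$.

Fix a finite alphabet $I=\bar I\subset\bbG(k)$ that contains $\pm$ and meets each coset of $q^\Z$ in a segment or not at all. In this section $\calX$ and $\calY$ denote the direct sums of the spaces $\calX$ and $\calY_n$, over all $m\ge0$ and all $\Omega$ with letters in $I$. They lie in the algebra of finitely supported functions on words, with the shuffle product. The formula $(\partial_af)(w)=f(aw)$ defines a derivation of this algebra.

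To a maximal segment of $I$ attach the group of unitriangular matrices whose rows and columns are indexed by the symbols $aq^{\pm1/2}$, with $a$ in the segment. Let $U$ be the product of these groups, with Lie algebra $\fu$. Let $E_a$ be the matrix unit in position $(aq^{1/2},aq^{-1/2})$. Evaluation on products of the $E_a$ identifies $\Q[U]$ with the algebra of functions on words that satisfy the Serre relations. The $\partial_a$ are the infinitesimal left translations. The matrix entries of $U$ are the functions $g_\Delta$, where $g_\Delta$ is the indicator of the word listing $\Delta$ in decreasing order.

Since $x_{\ep_i-\ep_j}\sim x_{\ep_i}-x_{\ep_j}$, the parabolic subalgebra of type $A_{m-1}$ is a product of completed Khovanov--Lauda algebras of type $A$. Its characters satisfy the Serre relations \cite[Proposition 2.13]{KhL}. With Theorem~\ref{thm:lower} this gives
\[
\calY\subseteq\calX\subseteq\Q[U].
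\]

Let $\dagger$ be the anti-involution of $U$ with $E_a^\dagger=E_{\bar a}$, and put $U'=\{g\mid gg^\dagger=1\}$. The group $U'$ has a factor of type $A$ for each pair of distinct, mutually inverse maximal segments. The segment through $\pm$ contributes a maximal unipotent subgroup of an odd orthogonal group. The segment through $1$, if present, contributes one of an even orthogonal group. The Chevalley generators of $\fu'$ are $E_+-E_-$ together with
\begin{equation}\label{eq:gens}
E_a-E_{\bar a}\quad(a^2\ne1,q,\bar q),\qquad\qquad[E_q+E_{\bar q},E_1]\quad(\text{if }q\in I).
\end{equation}
The map $g\mapsto gg^\dagger$ identifies $U/U'$ with the affine space of $\dagger$-invariant elements of $U$. So $\calR=\Q[U/U']$ is the polynomial ring in the entries of $gg^\dagger$, which are
\begin{equation}\label{eq:phi}
\phi_\Delta=\phi_{\bar\Delta}=\sum g_{\Delta'}\,g_{\overline{\Delta''}}.
\end{equation}
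The sum is over the ways of cutting $\Delta$ into an upper part $\Delta'$ and a lower part $\Delta''$, either of which may be empty.

\subsection{Euler characteristics of isotropic flag varieties}
The group $D$ grades $\C^{2m}$ by letters, and $x\in V$ multiplies degrees by $q$. The variety $\calB_{x,t}$ consists of the $x$-stable graded isotropic flags whose successive quotients have degrees $t(\ep_1),\dots,t(\ep_m)$. For a strict partition $\mu$, let $\psi_\mu(t)=\chi(\calB_{x,t})$, where $x$ is the sum of the blocks $\Delta_j$, $j\in\mu$.

\begin{lemma}\label{lem:prod}
The space $\calY_n(x)$ is spanned by the products
\begin{equation}\label{eq:prod}
\phi_{\Delta^1}\cdots\phi_{\Delta^r}\,\psi_{\mu^1}\cdots\psi_{\mu^{2l}}
\end{equation}
whose blocks add up to $x$, where $r\ge0$ and the $\mu^i$ are strict partitions.
\end{lemma}
\begin{proof}
Decompose $\C^{2m}$ under the characters $\eta$ of $A$. If $\eta^2\neq1$, the parts belonging to $\eta$ and $\eta^{-1}$ together form a sum of hyperbolic blocks. If $\eta^2=1$, the part belonging to $\eta$ is a sum of hyperbolic blocks and of blocks $\Delta_j$ with distinct $j$. There are at most $2l$ characters of the second kind.

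Each hyperbolic block carries an action of $\C^\times$ that commutes with $x$, $D$ and $A$. We may pass to the fixed points of the product of these tori. A fixed flag is then a shuffle of flags in the separate summands, so the Euler characteristic is a shuffle product. In a hyperbolic block, a fixed Lagrangian subspace is the sum of an upper part of $\Delta$ and its annihilator in $\bar\Delta$. This block therefore contributes \eqref{eq:phi}, and we obtain a product \eqref{eq:prod}.

Conversely, every such product arises from the elementary abelian group of order $2l$, acting on the summand of $\mu^i$ by its $i$-th character and trivially on the hyperbolic blocks.
\end{proof}

Let $\mathfrak a\subset\calU(\fu')$ be the left ideal generated by $(E_+-E_-)^{2l+1}$ and the elements \eqref{eq:gens}. Let $\omega$ be the spin weight of the odd orthogonal factor. Then $\calU(\fu')/\mathfrak a$ is the irreducible module $V(2l\omega)$ of that orthogonal Lie algebra, generated by its lowest weight vector.

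\begin{prop}\label{prop:Y}
The space $\calY$ is the annihilator of $\calU(\fu)\mathfrak a$ in $\Q[U]$. The products \eqref{eq:prod} with $\mu^1\subseteq\dots\subseteq\mu^{2l}$ form a basis of $\calY$.
\end{prop}
\begin{proof}
The first line of a flag lies in $\ker x$. So $\partial_a\psi_\mu=0$ unless $a=q^{j-1/2}$ with $j\in\mu$. In that case the line is unique, and passing to its orthogonal modulo itself replaces the block $\Delta_j$ by $\Delta_{j-1}$. Hence
\begin{equation}\label{eq:dpsi}
\partial_a\psi_\mu=\begin{cases}
\psi_{\mu'}&\text{if }j-1\notin\mu,\\
\phi_{\Delta_{j-1}}\psi_{\mu\setminus\{j,j-1\}}&\text{if }j-1\in\mu,
\end{cases}
\end{equation}
where $\mu'$ is obtained by lowering the part $j$ by one. By Lemma~\ref{lem:prod}, $\calY$ is thus an $\calR$-submodule of $\Q[U]$ stable under left translations. It corresponds to an equivariant vector bundle on $U/U'$. Such a submodule is determined by its fiber at the base point, which is its image in $\Q[U']$.

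The $\phi_\Delta$ vanish on $U'$. On $U'$, formula \eqref{eq:dpsi} is the rule by which the Chevalley generators act on the spin module, whose weights are indexed by strict partitions. So, up to scalars, the restrictions of the $\psi_\mu$ are the matrix coefficients of the lowest weight vector $v$ of $V(\omega)$. Their $2l$-fold products span the matrix coefficients of $v^{\otimes2l}$, which generates $V(2l\omega)$. The fiber of $\calY$ is therefore the annihilator of $\mathfrak a$ in $\Q[U']$. The annihilator of $\calU(\fu)\mathfrak a$ is an equivariant $\calR$-submodule with the same fiber, so it equals $\calY$.

By Seshadri's standard monomial theorem for minuscule weights \cite{Ses}, the products indexed by chains form a basis of the fiber. Since $\calY$ is a graded projective $\calR$-module, they form an $\calR$-basis of $\calY$.
\end{proof}

\subsection{Equations satisfied by the characters}
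The next lemma is the usual crystal argument, as in \cite{KhL} and \cite{EK}.

\begin{lemma}\label{lem:crystal}
Let $a\ne\bar a$. If $\partial_a^{j+1}$ kills a combination $\sum c_L\ch L$ of irreducible characters, then it kills $\ch L$ whenever $c_L\neq0$.
\end{lemma}
\begin{proof}
Let $i$ be maximal such that $\partial_a^i\ch L\neq0$ for some $L$ with $c_L\ne0$, and suppose that $i>j$. Let $e$ be the sum of the $e_t$ with $t$ beginning with $a^i$. Let $J$ consist of all simple roots but $\al_i$. For such an $L$, choose an irreducible $\calH_J$-submodule $N\subset eL$.

The weights of $N$ are words $a^iw$ in which $w$ does not begin with $a$. By \eqref{eq:ind}, those of $\Ind N$ are shuffles of $a^{i'}$, $\bar a^{\,i-i'}$ and $w$. Only the trivial shuffle begins with $a^i$. So $e\Ind N=N$. By Lemma~\ref{lem:head}, $eL$ is irreducible and determines $L$. The equation $\sum c_L\ch(eL)=0$ now contradicts Theorem~\ref{thm:indep} for $\calH_J$.
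\end{proof}

\begin{prop}\label{prop:high}
For $m=2l+1$, every character vanishes on $(E_+-E_-)^m$.
\end{prop}
\begin{proof}
Take $I=\{+,-\}$, so that $\Q[U]=\Q[g_+,g_-,g_{+-}]$. By Proposition~\ref{prop:Y}, in degree $m$ the space $\calY$ is the hyperplane defined by $(E_+-E_-)^m$. If the claim fails, $\calX$ contains all of $\Q[U]$ in degree $m$. In particular it contains $f=g_+g_{+-}^{\,l}$.

We have $\ker\partial_-=\Q[g_+,g_{+-}]$. The highest power of $\partial_+$ that does not kill $g_+^{m-2c}g_{+-}^c$ is $\partial_+^{m-c}$. So in degree $m$ the intersection $\ker\partial_-\cap\ker\partial_+^{l+2}$ is spanned by $f$. By Lemma~\ref{lem:crystal}, some irreducible module $L$ has character $bf$ with $b>0$. We derive a contradiction from the existence of $L$.

Each word in $f$ has exactly $l$ letters $-$, and $\tau_m$ changes this number. So $\tau_m$ acts on $L$ by zero, and $L$ is irreducible over the parabolic subalgebra of type $A_{m-1}$. Let $L_+$ be the sum of the weight spaces ending in $+$. It is a module over the parabolic subalgebra of type $A_{m-2}$, and its character is $bg_{+-}^l$ followed by $+$. Induce $L_+$ from type $A_{m-2}$ to type $A_{m-1}$. The result maps onto $L$ and has character $bf$, so it equals $L$. This has two consequences.
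\begin{itemize}
\item The operator $\tau_{m-1}$ is injective on $L_+$.
\item The module $L_+$ is irreducible. So $x_{\ep_m}$, which is nilpotent and commutes with the subalgebra of type $A_{m-2}$, acts on it by zero.
\end{itemize}
The word $t=+^l-^l+$ is a weight of $L$. The nil-Hecke algebra of the $l$ letters $-$ acts on $e_tL$. A non-zero module over it contains a copy of the coinvariant algebra, in which the $(l-1)$-st power of each variable is non-zero. So $x_{\ep_{m-1}}^{l-1}$ is non-zero on $e_tL$. With $\beta=\ep_{m-1}+\ep_m$, we conclude that
\begin{equation}\label{eq:nonzero}
\tau_{m-1}\,x_\beta^{\,l-1}e_t\ \text{ acts non-trivially on }L.
\end{equation}

We now compute on the last two letters, which we renumber $1,2$. Starting from the word $(-,+)$, formula \eqref{eq:tau} gives
\[
\tau_2\tau_1\tau_2\tau_1e_t=X_\beta\,x_{-2\ep_2}\,\tau_1e_t,\qquad
\tau_1\tau_2\tau_1\tau_2e_t=x_{2\ep_1}X_\beta\,\tau_1e_t .
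\]
Since $s_\beta(-2\ep_2)=2\ep_1$, the difference of these elements is $z\tau_1e_t$, where
\[
z=\frac{x_{-2\ep_2}-x_{2\ep_1}}{x_\beta}\sim\frac{x_{2\beta}}{x_\beta}\sim x_\beta^{\,l-1}.
\]
Both products contain $\tau_2$, so they act on $L$ by zero. As $x_\beta$ commutes with $\tau_1$, this contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{theorem}\label{thm:Sp}
Under Assumption~\ref{ass}(b), the irreducible characters form a basis of $\calY_n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:indep} and Proposition~\ref{prop:Y}, it remains to show that characters vanish on $\calU(\fu)y$ for each generator $y$ of $\mathfrak a$. The weight spaces with a given initial word form a module for a smaller symplectic group. So it suffices to show that characters vanish on $y$ itself.

For $y=(E_+-E_-)^{2l+1}$ this is Proposition~\ref{prop:high}. For $y=E_a-E_{\bar a}$ as in \eqref{eq:gens}, we have $m=1$ and $\tau_1$ is invertible.

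For $y=[E_q+E_{\bar q},E_1]$ we have $m=2$, and $\Omega$ consists of the words $(1,q^{\pm1})$ and $(q^{\pm1},1)$. The operator $\tau_2$ identifies the weight spaces of the first two. For $t=(1,q)$, formula \eqref{eq:tau} gives
\[
(\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2\tau_1\tau_2)e_t
=(X_{2\ep_1}x_{\ep_2-\ep_1}-x_{\ep_2+\ep_1}X_{2\ep_1})e_t
=\frac{x_{\ep_2-\ep_1}-x_{\ep_2+\ep_1}}{x_{2\ep_1}}\,e_t .
\]
The last coefficient is a unit, and both products pass through a word $t'=(q^{\pm1},1)$. So every irreducible module has one of these two weights. The stabilizer of $t'$ is $\{1,s_2\}$, so $e_{t'}\calH e_{t'}$ has one irreducible module by Lemma~\ref{lem:ell}. Hence there are at most two irreducible modules. On the other hand, $\calY_n$ contains the independent functions $\phi_{\{1\}}\phi_{\{q\}}$ and $\phi_{\{1,q\}}$. So $\calX=\calY_n$ for this $\Omega$, and the equation holds.
\end{proof}

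\section{Geometric description of the standard modules}
In this section $q$ has infinite order and Assumption~\ref{ass} holds. By Theorems~\ref{thm:indep}, \ref{thm:one} and~\ref{thm:Sp}, the irreducible characters form a basis of $\calY_n$. We distribute the irreducible modules among the $K$-orbits in $V$, using the parabolic subgroups of \cite{Lus95}.

Choose a homomorphism $\im\sigma\to\Q$ sending $q$ to $2$. Composing with $s$ gives a rational cocharacter $\zeta$ that is central in $K$ and has weight $2$ on $V$. In particular all elements of $V$ are nilpotent. For $x\in V$ choose an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h\in\fk$ and $y$ of $D$-weight opposite to that of $x$. The rational cocharacter $\nu=h-\zeta$ fixes $x$.

Let $P$ be the parabolic subgroup defined by $\nu$, let $J$ be its type, and let $\calB(P)$ be the variety of Borel subalgebras of $\fp=\operatorname{Lie}P$. The $t\in\Omega$ for which $\calB_t$ meets $\calB(P)$ form a $W_J$-orbit $\Omega_x$.

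\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item If $t\in\Omega_x$ and $\calB_{x',t}\neq\emptyset$, then $x'\in\overline{Kx}$.
\item Each $f\in\calY_n(x)$ satisfies $f=\ind(f|_{\Omega_x})$.
\item If $t\in\Omega_x$ and $\calB_{x,t}\ne\emptyset$, then $dt\notin\Omega_x$ for every $d\neq1$ in $W^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fg_{\ge i}$ and $P_h$ be the filtration and the parabolic subgroup defined by $h$. Then $P\cap K=P_h\cap K$ and $\fp\cap V=\fg_{\ge2}\cap V$. We use the standard facts
\[
[\fg_{\ge0},x]=\fg_{\ge2},\qquad Gx\cap\fg_{\ge2}=P_hx,\qquad Z_G(x)\subset P_h .
\]
The first shows that $(P\cap K)x$ is dense in $\fp\cap V$, which gives (1). The other two show that $g\in P$ whenever $g\in K$ and $g^{-1}x\in\fp$. Hence
\begin{equation}\label{eq:inP}
\calB_{x,t}\subset\calB(P)\qquad\text{for }t\in\Omega_x .
\end{equation}

The fixed locus $\calB^\nu$ has one component $C_d$ for each $d\in W^J$, and $C_1=\calB(P)$. Intersecting with the Levi subalgebra of $\nu$ and adding the nilradical of $\fp$ gives an isomorphism $C_d\to\calB(P)$, equivariant for the Levi subgroup. It carries $C_d\cap\calB_{x,dt}$ onto $\calB(P)\cap\calB_{x,t}$. With \eqref{eq:inP} this proves (3).

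A finite subgroup $A\subset Z_K(x)$ can be conjugated into the reductive part $Z_K(x,h,y)$, which commutes with $\nu$. The Euler characteristic of $\calB_{x,t}^A$ equals that of its $\nu$-fixed locus. Summing over the $C_d$ and using \eqref{eq:inP} gives (2).
\end{proof}

\begin{theorem}\label{thm:standard}
We have $\calY_n=\bigoplus_x\calY_n(x)$, where $x$ runs over the $K$-orbits in $V$. Let $L$ be an irreducible module, and write $\ch L=\sum f_x$ accordingly.
\begin{enumerate}
\item Among the orbits with $f_x\ne0$ there is a unique minimal one. We say that $L$ is attached to it.
\item For this $x$, the $\calH_J$-module $N=\bigoplus_{t\in\Omega_x}e_tL$ is irreducible. The \emph{standard module} $\Ind N$ has character $f_x$, and $L$ is its unique irreducible quotient.
\item The characters of the standard modules attached to $x$ form a basis of $\calY_n(x)$.
\end{enumerate}
\end{theorem}
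\begin{proof}
Consider any sum $\sum f_{x'}$ with $f_{x'}\in\calY_n(x')$, and let $x$ be minimal in the closure order with $f_x\neq0$. By Lemma~\ref{lem:orbit}(1), the sum agrees with $f_x$ on $\Omega_x$. By Lemma~\ref{lem:orbit}(2), it is non-zero there. This proves that the decomposition is direct.

Apply this to $\ch L$. Put $e=\sum_{t\in\Omega_x}e_t$, and choose an irreducible $\calH_J$-submodule $N\subset eL$. Its weights satisfy $f_x(t)\ne0$, so $\calB_{x,t}\neq\emptyset$. Lemma~\ref{lem:orbit}(3) gives $e\Ind N=N$. By Lemma~\ref{lem:head}, $L$ is the unique irreducible quotient of $\Ind N$, and $eL=N$. Hence $\ch\Ind N=\ind(f_x|_{\Omega_x})=f_x$. This proves (2).

In particular $\calB_{x,t}\neq\emptyset$ for every weight $t$ of $L$. If $x'$ is another minimal element, then $L$ has a weight in $\Omega_{x'}$. So $x\in\overline{Kx'}$ by Lemma~\ref{lem:orbit}(1), which proves (1).

Distinct modules $L$ attached to $x$ give distinct modules $N$. By Theorem~\ref{thm:indep} for $\calH_J$, their standard characters are linearly independent in $\calY_n(x)$. The total number of irreducible modules is $\sum_x\dim\calY_n(x)$, so (3) follows.
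\end{proof}

This completes the proof of Theorem~\ref{thm:A}. For $\Sp_{2m}$, each element of the basis in Proposition~\ref{prop:Y} lies in $\calY_n(x)$, where $x$ is the sum of its blocks. Since $\calY_n$ is the direct sum of these spaces, $\dim\calY_n(x)$ is the number stated in Theorem~\ref{thm:B}. That theorem is now proved as well.

\begin{example}
Let $G=\Sp_{2m}$ and $s=(q^{1/2},\dots,q^{1/2})$. Then $K=\mathrm{GL}_m$, and $V$ is the space of quadratic forms in $m$ variables. There are two hyperbolic blocks, of sizes $1$ and $2$, and one chain of each size $0,1,\dots,2l$. So the number of irreducible modules is the coefficient of $z^m$ in
\[
\frac{1-z^{2l+1}}{(1-z)^2(1-z^2)} .
\]
The value $l=1$ gives the Kazhdan--Lusztig count over $\C$. For $p=2$, any two distinct finite heights give different counts once $m$ is large.

The first new module appears for $m=3$ and a non-degenerate form $x$. The non-empty varieties $\calB_{x,t}$ are the flag variety of $\C^3$, a $\mathbb P^1$-bundle over the conic of $x$, and the conic itself. Every finite cyclic subgroup of $Z_K(x)=\mathrm O_3$ gives the Euler characteristics $(6,4,2)$. The Klein four-group in $\mathrm{SO}_3$ has no fixed point on the conic, and gives $(6,0,0)$. So one irreducible module is attached to $x$ over $\C$, and two are attached to it in characteristic $2$.
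\end{example}

\begin{thebibliography}{GLPS24}
\bibitem[AM00]{AM} S.~Ariki and A.~Mathas, \emph{The number of simple modules of the Hecke algebras of type $G(r,1,n)$}, Math. Z. 233 (2000), 601--623.
\bibitem[CG97]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[EK06]{EK} N.~Enomoto and M.~Kashiwara, \emph{Symmetric crystals and affine Hecke algebras of type $B$}, Proc. Japan Acad. Ser. A 82 (2006), 131--136.
\bibitem[EM97]{EM} S.~Evens and I.~Mirkovi\'c, \emph{Fourier transform and the Iwahori--Matsumoto involution}, Duke Math. J. 86 (1997), 435--464.
\bibitem[Ge04]{Ge} M.~Geck, \emph{On the number of simple modules of Iwahori--Hecke algebras of finite Weyl groups}, arXiv:math/0405555.
\bibitem[GP00]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.
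\bibitem[GR97]{GR} M.~Geck and R.~Rouquier, \emph{Centers and simple modules for Iwahori--Hecke algebras}, Progr. Math. 141, Birkh\"auser, 1997, 251--272.
\bibitem[GLPS24]{GLPS} N.~Geldhauser, A.~Lavrenov, V.~Petrov and P.~Sechin, \emph{Morava $K$-theory of orthogonal groups and motives of projective quadrics}, Adv. Math. (2024).
\bibitem[GKV97]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.
\bibitem[HN14]{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.
\bibitem[HMSZ12]{HMSZ} A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage and K.~Zainoulline, \emph{Formal Hecke algebras and algebraic oriented cohomology theories}, arXiv:1208.4114.
\bibitem[HKR00]{HKR} M.~Hopkins, N.~Kuhn and D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000), 553--594.
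\bibitem[KL87]{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987), 153--215.
\bibitem[KhL09]{KhL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.
\bibitem[Laz55]{Laz} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.
\bibitem[Lus89]{Lus89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.
\bibitem[Lus95]{Lus95} G.~Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. 112 (1995), 147--217.
\bibitem[Ma26]{Ma} M.~J.~Mackie, \emph{Weights and characters for affine Hecke algebras}, arXiv:2607.10010.
\bibitem[Sa13]{Sa} J.~Sauter, \emph{Generalized quiver Hecke algebras}, preprint, 2013.
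\bibitem[Ses78]{Ses} C.~S.~Seshadri, \emph{Geometry of $G/P$, I}, in C.~P.~Ramanujam: a tribute, Springer, 1978, 207--239.
\bibitem[St68]{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[St75]{St75} R.~Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975), 173--177.
\bibitem[VV11]{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and affine Hecke algebras of type $B$}, Invent. Math. 185 (2011), 593--693.
\bibitem[Xi07]{Xi} N.~Xi, \emph{Representations of affine Hecke algebras and based rings of affine Weyl groups}, J. Amer. Math. Soc. 20 (2007), 211--217.
\bibitem[ZZ14]{ZZ} G.~Zhao and C.~Zhong, \emph{Geometric representations of the formal affine Hecke algebra}, arXiv:1406.1283.
\end{thebibliography}
\end{document}
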